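\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newcommand{\G}{\Gamma}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{Cubulated hyperbolic groups and commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Any two commuting matrices over the group algebra of a cubulated hyperbolic
group are proved to satisfy a polynomial equation, over every field. In the
torsion-free case the centralizer of a non-scalar element of the group algebra
is a commutative ring of functions on an algebraic curve.
\end{abstract}

Commuting ordinary differential operators satisfy a polynomial equation
\cite{BC}, and the centralizer of such an operator is a ring of functions on a
curve \cite{Am}. Theorems of this kind are also known for periodic operators on
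trees: for free algebras \cite{Be}, group algebras of free groups \cite{Mi,MM}
and free skew fields \cite{Sch}. They fail on the lattice ${\mathbb Z}^2$,
whose two shifts are algebraically independent. A word hyperbolic group does
not contain ${\mathbb Z}^2$, and one is led to ask whether commuting periodic
operators on such a group must be algebraically dependent. For scalar operators
on a bi-ordered hyperbolic group this follows by comparing leading monomials,
as in \cite{Be,Mi}. That argument breaks down for matrices, whose leading
coefficients may be nilpotent, and matrices appear as soon as one passes to a
subgroup of finite index. Homological estimates like those of \cite{Re} bound
the number of independent commuting operators by a global dimension, which here
can be arbitrarily large. To our knowledge the question was open already for
the groups of closed hyperbolic 3-manifolds. We answer it for all cubulated
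hyperbolic groups.

A group $\G$ is called {\it cubulated} if it acts properly and cocompactly on a
CAT(0) cube complex. Hyperbolic examples include all cocompact lattices in the
hyperbolic plane and 3-space, and the cocompact arithmetic lattices of simplest
type in real hyperbolic space of any dimension (see \cite{BW}). Let $K$ be an
arbitrary field. The ring $M_n(K\G)$ is the ring of periodic difference
operators of finite order acting on $K^n$-valued functions on $\G$.

\begin{thm}
Let $\G$ be a cubulated hyperbolic group.

{\rm (a)} If $L,A\in M_n(K\G)$ commute, then $P(L,A)=0$ for some nonzero
polynomial $P\in K[z,w]$.

{\rm (b)} If $\G$ is torsion-free and $L\in K\G\setminus K$, then the
centralizer of $L$ in $K\G$ is a commutative domain, and its field of fractions
is a finite extension of $K(L)$.
\end{thm}

We obtain this from a stronger theorem on rational, and in general non-local,
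operators. Fix a finitely generated residually torsion-free nilpotent group
$\Pi$. It has a central series $\Pi=\Pi_1\supset\Pi_2\supset\dots$ with trivial
intersection and with free abelian factors of finite rank. Ordering the factors
gives a lexicographic bi-invariant order on $\Pi$ in which all $\Pi_i$ are
convex. For a subgroup $G\le\Pi$ let $K((G))$ be the Malcev--Neumann division
ring of series $\sum c_gg$ with well-ordered support in $G$. The least element
$v(f)$ of the support of $f\ne0$ satisfies $v(ff')=v(f)v(f')$. Let $D_G$ be the
division subring of $K((G))$ generated by $KG$. For $H\le G$, representatives
of distinct cosets of $H$ are linearly independent over $D_H$. Hence $D_G$ is
the Hughes-free division ring of $KG$, which is unique \cite{Hu}.

A family of subgroups $H_1,\dots,H_r$ of $G$ is {\it malnormal} if
$H_i\cap gH_jg^{-1}\ne1$, $g\in G$, implies $i=j$ and $g\in H_i$. The trivial
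group has a {\it malnormal hierarchy} of length $0$. A group $G$ has one of
length at most $\ell$ if
\begin{equation}\label{split}
G=G_1*_HG_2\qquad\mbox{or}\qquad G=\langle G_1,t\mid t^{-1}ht=\varphi(h),\
h\in H\rangle ,
\end{equation}
where $H$ is malnormal in $G$ and the groups $G_i$ have malnormal hierarchies
of length at most $\ell-1$. In the second case (an HNN extension) $H\le G_1$
and $\varphi:H\to G_1$ is an embedding. We call an operator $L$ {\it
transcendental} if $p(L)$ is invertible for every nonzero $p\in K[z]$.

\begin{thm}
Let $G\le\Pi$ have a malnormal hierarchy. Let $L$ be a transcendental
endomorphism of a nonzero finite-dimensional right vector space $V$ over $D_G$.
Then the centralizer of $L$ in ${\rm End}_{D_G}V$ has finite dimension over
$K(L)$.
\end{thm}

Let us deduce Theorem 1. By Agol's theorem \cite{Ag}, $\G$ has a torsion-free
subgroup $\Pi$ of finite index such that the quotient of the cube complex
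$\widetilde X$ by $\Pi$ is compact and special. In particular its hyperplanes
are embedded and two-sided. By \cite{HW}, $\Pi$ embeds in a right-angled Artin
group, and its quasiconvex subgroups are separable. The first property makes
$\Pi$ residually torsion-free nilpotent \cite{DK}. A separable quasiconvex
subgroup of a torsion-free hyperbolic group is malnormal in some subgroup of
finite index \cite{HrW}. Apply this to the stabilizers of representatives of
the finitely many $\Pi$-orbits of hyperplanes. Let $G$ be a normal subgroup of
finite index in $\G$ that lies in $\Pi$ and in all the resulting subgroups.
Then the stabilizer in $G$ of every hyperplane is malnormal in $G$.

Let $Y$ be a connected locally convex subcomplex of $\widetilde X/G$ that
contains an edge. Removing the open carrier of a hyperplane of $Y$ leaves one
or two connected locally convex subcomplexes with fewer edges. This splits
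$\pi_1Y$ as in (\ref{split}). The edge group is the intersection of $\pi_1Y$
with the stabilizer of a hyperplane of $\widetilde X$, so it is malnormal in
$\pi_1Y$. By induction on the number of edges, $G$ has a malnormal hierarchy.

For (a), put $k=[\G:G]$. Then $M_n(K\G)\subset M_{nk}(KG)$ acts faithfully on
$V=D_G^{nk}$. Take a maximal chain of subspaces invariant under $L$ and $A$. On
each factor, a polynomial in $L,A$ is either zero or invertible. Hence on this
factor either $p(L)=0$ for some $p\ne0$, or $L$ is transcendental and $A$ is
algebraic over $K(L)$ by Theorem 2. In both cases a nonzero polynomial in $L,A$
annihilates the factor. We take for $P$ the product of these polynomials.

For (b) we use the theorem of Fisher and S\'anchez-Peralta \cite{FS}. It says
that, over any field, the group algebra of a torsion-free virtually compact
special group $\G$ embeds in a division ring ${\cal D}$, which it generates,
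with the independence property for cosets stated above. In particular
$\overline K\G$ is a domain. Factoring polynomials over $\overline K$, we see
that $p(L)\neq0$ for $p\ne0$. By \cite{Hu} the division subring of ${\cal D}$
generated by $KG$ is $D_G$. The $D_G$-span of $\G$ is a subring of finite
dimension over $D_G$, so it is a division ring and equals ${\cal D}$. Apply
Theorem 2 to left multiplication by $L$ on $V={\cal D}$. The centralizer of $L$
in ${\cal D}$ is then a finite-dimensional division algebra over $K(L)$. If $K$
is algebraically closed, it is commutative by Tsen's theorem. For any $K$, the
centralizer in $K\G$ lies in the centralizer in $\overline K\G$, so it is
commutative. Its field of fractions lies in the centralizer in ${\cal D}$.
\done

{\bf Remark 1.} A virtually compact special group that is not hyperbolic
contains ${\mathbb Z}^2$ \cite{CH}. Thus, among virtually compact special
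groups, property (a) is equivalent to hyperbolicity. For $K={\mathbb C}$,
property (a) implies that the joint $\ell^2$-spectrum of two commuting
self-adjoint periodic operators of finite order lies on an algebraic curve.

The proof of Theorem 2 rests on three statements about the rings $D_G$. The
first two hold for all subgroups of $\Pi$.

\begin{thm}
Let $H\le G\le\Pi$. Elements of $D_G$ that are right (left) linearly
independent over $D_H$ remain so over $K((H))$.
\end{thm}

By symmetry it suffices to treat right independence. We shall use the following
consequence of Gaussian elimination. If a homogeneous linear system over a
division ring, in finitely many unknowns, has a nonzero solution in a larger
division ring, then it has one in the original ring.

Put $D_G^0=KG$, and let $D_G^{m+1}$ be the ring generated by $D_G^m$ and the
inverses of its nonzero elements. Then $D_G=\bigcup D_G^m$. Suppose that
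\begin{equation}\label{rel}
u_1k_1+\dots+u_pk_p=0,\qquad u_j\in D_G^m,\quad 0\ne(k_j)\in K((H))^p .
\end{equation}
We find a nonzero relation with coefficients in $D_H$ by induction on $m$, for
all pairs $H\le G$ at once. If $m=0$, write $u_j=\sum_g gu_{gj}$, where $g$
runs over representatives of $G/H$ and $u_{gj}\in KH$. Then (\ref{rel}) is the
system $\sum_ju_{gj}k_j=0$, whose coefficients lie in $D_H$.

Let $m\ge1$, and let $N=G\cap\Pi_i$. This is a convex normal subgroup of $G$.
Let $R$ be a ring with $KN\subset R\subset K((N))$ that is invariant under
conjugation by $G$. Denote by $R((G/N))$ the ring of those $f\in K((G))$ whose
part supported on $Ng$ lies in $Rg$ for every $g$. If the lowest nonzero part
of $f$ is $rg$ with $r$ invertible in $R$, then $f^{-1}\in R((G/N))$, by the
geometric series. For large $i$ the support of a given nonzero $f\in KG$ meets
each coset of $N$ at most once, and then $f^{-1}\in D_N^0((G/N))$. Also, the
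inverse of a nonzero element of $D_N^{m-1}((G/N))$ lies in $D_N^m((G/N))$. It
follows by induction that each element of $D_G^m$ lies in $D_N^{m-1}((G/N))$
for all large $i$ (cf.\ \cite{EL} for expansions of this kind). Fix $i$ so that
this holds for all $u_j$.

Put $H_0=H\cap N$ and $\Lambda=D_{H_0}((H/H_0))$. This is a division ring
between $D_H$ and $K((H))$. Choose a right basis $\{e_\alpha\}$ of $D_N$ over
$D_{H_0}$ such that the $e_\alpha$ lying in $D_N^{m-1}$ span a space containing
$D_N^{m-1}$. By the induction hypothesis for the pair $H_0\le N$, these
particular $e_\alpha$ are independent over $K((H_0))$.

The cosets of $N$ in $G$ are the sets $gNh$, where $g$ and $h$ run over
representatives of $G/NH$ and $H/H_0$. The part of $f\in D_N((G/N))$ on $gNh$
is a finite sum $g\sum_\alpha e_\alpha d_{g\alpha h}h$ with
$d_{g\alpha h}\in D_{H_0}$. Put
$$
f^{g\alpha}=\sum_h d_{g\alpha h}\,h\in\Lambda .
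$$
For $k\in K((H))$, the part of $fk$ on $gNh$ is the finite sum
$g\sum_\alpha e_\alpha c_\alpha h$, where $c_\alpha h$ is the part of
$f^{g\alpha}k$ on $H_0h$. Here $c_\alpha\in K((H_0))$, and
$c_\alpha\in D_{H_0}$ if $k\in\Lambda$. Therefore
\begin{equation}\label{sys}
\sum_jf_jk_j=0\quad\Longleftrightarrow\quad
\sum_jf_j^{g\alpha}k_j=0\ \mbox{ for all } g,\alpha
\end{equation}
in two situations: when $f_j\in D_N^{m-1}((G/N))$ and $k_j\in K((H))$, and when
$f_j\in D_N((G/N))$ and $k_j\in\Lambda$. The first shows that (\ref{rel}) has a
nonzero solution in $\Lambda^p$.

The finite sums $\sum d_gg$ with $d_g\in D_N$ form a crossed product of $D_N$
with the finitely generated nilpotent group $G/N$. It is a Noetherian domain,
hence an Ore domain, and its ring of fractions is $D_G$. Choose $s\ne0$ such
that all $f_j=su_j$ are finite sums of this form. Then $f_j^{g\alpha}\in D_H$.
In the second situation of (\ref{sys}) we now have a system over $D_H$ with a
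nonzero solution in $\Lambda^p$. It has a nonzero solution in $D_H^p$, and this
solution satisfies (\ref{rel}). \done

The next statement is the source of the finiteness in Theorem 2.

\begin{thm}
Let $H_1,\dots,H_r$ be a malnormal family in $G\le\Pi$. Let $X$ be a right and
$Y$ a left vector space over $D_G$. Let $U_i\subset X$ and $U_i'\subset Y$ be
finite-dimensional subspaces over $D_{H_i}$. Then the kernel of the natural map
$$
\bigoplus_i\ U_i\ot_{D_{H_i}}U_i'\longrightarrow X\ot_{D_G}Y
$$
has finite dimension over $K$.
\end{thm}

Taking coordinates in $X$ and $Y$ and enlarging the subspaces, we reduce to
$X=Y=D_G$. The map is then multiplication. Put $F_i=K((H_i))$. By Theorem 3,
bases of $U_i$ and $U_i'$ remain bases of the $F_i$-spaces $U_iF_i$ and
$F_iU_i'$ in $K((G))$. So it is enough to bound the kernel of
$$
\bigoplus_i\ U_iF_i\ot_{F_i}F_iU_i'\longrightarrow K((G)).
$$

The space $U_iF_i$ has a basis $\{u_{ij}\}$ for which the elements
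$g_{ij}=v(u_{ij})$ lie in distinct cosets $gH_i$. Indeed, take any
$u_{i1}\ne0$. The elements whose support misses $g_{i1}H_i$ form an
$F_i$-subspace complementary to $u_{i1}F_i$, and we continue inside this
subspace. In the same way $F_iU_i'$ has a basis $\{u'_{il}\}$ for which the
elements $g'_{il}=v(u'_{il})$ lie in distinct cosets $H_ig$. An element of the
kernel is a collection $y_{ijl}\in F_i$ with
\begin{equation}\label{sum}
\sum_{i,j,l}u_{ij}\,y_{ijl}\,u'_{il}=0 .
\end{equation}

For two different triples $(i,j,l)$ and $(a,b,c)$ consider the equation
\begin{equation}\label{coin}
g_{ij}\,h\,g'_{il}=g_{ab}\,k\,g'_{ac},\qquad h\in H_i,\quad k\in H_a .
\end{equation}
It has at most one solution. A second solution $(h_1,k_1)$ would give
$$
g_{ij}\,hh_1^{-1}g_{ij}^{-1}=g_{ab}\,kk_1^{-1}g_{ab}^{-1}\ne1 .
$$
By malnormality $a=i$ and $g_{ab}\in g_{ij}H_i$, so $b=j$. Then (\ref{coin})
gives $H_ig'_{il}=H_ig'_{ic}$, so $c=l$, a contradiction.

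Suppose that not all $y_{ijl}$ in (\ref{sum}) vanish. The least of the
monomials $g_{ij}\,v(y_{ijl})\,g'_{il}$ must cancel, so it occurs for two
triples. Hence some $y_{ijl}$ has a nonzero coefficient at an element $h$ that
solves one of the equations (\ref{coin}). There are only finitely many such
coefficients. They are $K$-linear functionals that do not vanish simultaneously
on any nonzero element of the kernel. \done

Now let $G\le\Pi$ split as in (\ref{split}). Write $D=D_G$, $D_i=D_{G_i}$, and
$\ot_i$ for the tensor product over $D_i$. For an amalgam put $t=1$. For an HNN
extension put $G_2=G_1$; in this case the direct sum below has only one
summand. In both cases $H\le G_1$ and $H'=t^{-1}Ht\le G_2$. We need a form of
the Mayer--Vietoris sequence of \cite{D1} for the division ring $D$.

\begin{thm}
For every right $D$-space $X$ and left $D$-space $Y$ the sequence
\begin{equation}\label{mv}
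0\to X\ot_{D_H}Y\stackrel{\partial}{\longrightarrow}\bigoplus_iX\ot_iY
\stackrel{\eps}{\longrightarrow}X\ot_DY\to0
\end{equation}
is exact. Here $\eps$ is the sum of the natural maps, and
$\partial(\xi\ot\eta)=\xi t\ot_2t^{-1}\eta-\xi\ot_1\eta$.
\end{thm}

Let $B$ be the ring coproduct of $D_1$ and $D_2$ over $D_H$ in the case of an
amalgam. In the HNN case let $B$ be obtained from $D_1$ by adjoining a unit $t$
subject to the relations $t^{-1}dt=\varphi(d)$, $d\in D_H$. There are natural
maps $KG\to B\to D$. We use the following known facts.

(i) The ring $B$ is a semifir (\cite[Ch.~5]{Co}, \cite{D2}). For a semifir, the
ring ${\cal U}$ obtained by universally inverting all full matrices is a
division ring. Every matrix over $B$ has rank over ${\cal U}$ at least as large
as over any other division ring to which $B$ maps \cite[Ch.~4]{Co}.

(ii) For residually torsion-free nilpotent $G$, every matrix over $KG$ has rank
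over $D_G$ at least as large as over any other division ring to which $KG$ maps
\cite{Ja}.

(iii) A division ring generated by the image of $KG$ is determined, up to
isomorphism over $KG$, by the ranks of the matrices over $KG$
\cite[Ch.~4]{Co}.

The division ring ${\cal U}$ is generated by the image of $KG$. By (i) and
(ii), it gives the same ranks as $D$, so ${\cal U}\cong D$ by (iii). This
isomorphism extends $B\to D$, because $KG_i$ generates $D_i$. It follows that
every derivation $\delta$ from $B$ to a $D$-bimodule $M$ extends to $D$.
Indeed, $b\mapsto(b,\delta b)$ is a homomorphism to the square-zero extension
$D\oplus M$, and it inverts all matrices that are invertible over $D$.

Since $X$ and $Y$ are free, it suffices to prove exactness for $X=Y=D$. Put
$M=D\ot_{D_H}D$, $e=1\ot1\in M$ and $o_i=1\ot_i1$. Then
$\partial e=to_2t^{-1}-o_1$. Define a derivation $\delta:B\to M$ by $\delta=0$
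on $D_1$ and
$$
\delta d=ed-de,\ \ d\in D_2\quad\mbox{(amalgam)},\qquad\qquad
\delta t=et\quad\mbox{(HNN extension)}.
$$
These formulas respect the relations of $B$, because $e$ commutes with $D_H$.
Extend $\delta$ to $D$. The identity $\partial\delta d=do_1-o_1d$ holds on the
generators. Both sides are derivations, so it holds on $D$. Now put
$$
s(d\,o_1d')=-d\,\delta d',\qquad\mbox{and for an amalgam also}\quad
s(d\,o_2d')=d\,(ed'-\delta d').
$$
The Leibniz rule shows that $s$ is well defined, that $s\partial$ is the
identity, and that $\partial s(c)=c-\eps(c)o_1$ for all $c$. Since
$\eps\partial=0$ and $\eps$ is onto, the sequence is exact. \done

We now prove Theorem 2 by induction on the length of the hierarchy. If $G$ is
trivial, then $D_G=K$ and there are no transcendental operators. Let $G$ split
as in (\ref{split}), with $H$ malnormal, and assume the theorem for the groups
$G_i$. It then holds for $H$ as well, since $M_p(D_H)\subset M_p(D_1)$.

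Regard $V$ as a right $D[z]$-module in which the central variable $z$ acts as
$L$. It has finite length, and $L$ is transcendental on each composition
factor. The dimension of ${\rm End}_{D[z]}V$ over $K(z)$ is at most the sum of
the dimensions of ${\rm Hom}_{D[z]}(S,S')$ over all pairs of composition
factors. So we may assume that $V$ is simple. The centralizer $C$ of $L$ is
then a division ring. Let $W={\rm Hom}_D(V,D)$. It is a left $D$-space on which
$C$ acts from the right, and $V\ot_DW={\rm End}_DV$.

For a division subring $\Delta\subset D$, a {\it $\Delta$-form} will mean a
nonzero $L$-invariant subspace of finite dimension over $\Delta$, in $V$ or in
$W$. For a tensor $\omega\in V\ot_\Delta Y$ there is a least $\Delta$-subspace
$U\subset V$ with $\omega\in U\ot_\Delta Y$. It is finite-dimensional, and we
call it the left span of $\omega$. The right span is defined in the same way.
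The left span of $L\omega$ is $LU$. This gives the following observation.

$(*)$ If $0\ne\omega\in V\ot_\Delta Y$ and $L\omega=\omega x$ for a
$\Delta$-linear operator $x$ on $Y$, then the left span of $\omega$ is a
$\Delta$-form in $V$.

{\it Suppose first that $V$ contains a $\Delta$-form, where $\Delta$ is one of
$D_H,D_1,D_2$.} We take $\Delta=D_H$ if this is possible. We claim that a
$\Delta$-basis $\xi_1,\dots,\xi_p$ of any $\Delta$-form $T\subset V$ is a
$D$-basis of $V$.

It spans $V$, because $V$ is simple. Write $L\xi_j=\sum_i\xi_ix_{ij}$, where
$x=(x_{ij})\in M_p(\Delta)$. The space of relations
$$
Z=\Big\{u\in D^p:\ \sum_j\xi_ju_j=0\Big\}
$$
is invariant under $x$. Assume that $Z\ne0$. Let $Y={\rm Hom}_D(Z,D)$, and let
$\eta_j\in Y$ be the coordinate functions. The tensor
$$
\omega=\sum_j\xi_j\ot\eta_j\in V\ot_\Delta Y
$$
is nonzero and satisfies $L\omega=\omega x$. Its image in
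$V\ot_DY={\rm Hom}_D(Z,V)$ is zero.

If $\Delta=D_H$, let $U'$ be the $\Delta$-span of the $\eta_j$. All the tensors
$L^k\omega$ lie in the kernel of $T\ot_\Delta U'\to V\ot_DY$. They are
independent over $K$, since $L$ is transcendental. This contradicts Theorem 4.
If $\Delta=D_i$ and $V$ has no $D_H$-form, then $\omega=\partial\omega'$ by
Theorem 5. As $\partial$ is injective, $L\omega'=\omega'x$. By $(*)$ there is a
$D_H$-form in $V$, which is again a contradiction. The claim is proved.

Thus all $\Delta$-forms in $V$ have the same dimension. A sum of two forms is a
form, so $T$ is unique. Hence $C$ preserves $T$, and it embeds in the
centralizer of the transcendental matrix $x$ in $M_p(\Delta)$. By the induction
hypothesis $C$ has finite dimension over $K(L)$.

If $W$ contains a form over one of $D_H,D_1,D_2$, the same argument with left
and right exchanged gives a $D$-basis of $W$ in which the matrix of $L$ has
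entries in one of these rings. The dual basis spans a form in $V$, and we are
in the case just treated.

{\it Suppose now that neither $V$ nor $W$ contains a form over $D_H$, $D_1$ or
$D_2$.} Apply (\ref{mv}) to $X=V$, $Y=W$, and choose $m\in\bigoplus V\ot_iW$
with $\eps(m)={\rm id}_V$. For a tensor $\omega$ and $A\in C$ write
$[A,\omega]=A\omega-\omega A$. Since $\eps[A,m]=0$, there is a unique
$\sigma_A\in V\ot_{D_H}W$ with $\partial\sigma_A=[A,m]$. Since $A$ commutes
with $L$, we have $[A,[L,m]]=[L,[A,m]]$. The injectivity of $\partial$ gives
\begin{equation}\label{vessel}
[A,\sigma_L]=[L,\sigma_A],\qquad A\in C .
\end{equation}

Let $\Delta$ be one of $D_H,D_{H'},D_1,D_2$. The modules $V$ and $W$ are
torsion-free over each $D_i[z]$, because a nonzero torsion element would
generate a form. So they are torsion-free, and hence flat, over the principal
ideal domain $\Delta[z]$. Let $\Delta(z)$ be its division ring of fractions,
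and put
$$
V_\Delta=V\ot_{\Delta[z]}\Delta(z),\qquad
W_\Delta=\Delta(z)\ot_{\Delta[z]}W,\qquad
E_\Delta=V_\Delta\ot_{\Delta(z)}W_\Delta .
$$
The cokernel of $[L,\,\cdot\,]$ on $V\ot_\Delta W$ is $V\ot_{\Delta[z]}W$. It
embeds in $E_\Delta$, because $W$ embeds in $W_\Delta$ and $V$ is flat.

Let $\sigma\in E_{D_H}$ be the image of $\sigma_L$. Then $\sigma\ne0$.
Otherwise $\sigma_L=[L,m']$ for some $m'$, and $[L,m-\partial m']=0$. The
element $m-\partial m'$ is nonzero, since $\eps$ sends it to ${\rm id}_V$.
Applying $(*)$ to one of its components would give a $D_i$-form in $V$.

As $C$ is a division ring, the $K(z)$-linear map $A\mapsto A\sigma$ is
injective. It remains to show that $C\sigma$ has finite dimension over $K(z)$.
Let $U\subset V_{D_H}$ and $U'\subset W_{D_H}$ be the left and right spans of
$\sigma$. By (\ref{vessel}) we have $A\sigma=\sigma A$. The left side lies in
$V_{D_H}\ot U'$ and the right side lies in $U\ot W_{D_H}$. Therefore
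$$
C\sigma\subset U\ot_{D_H(z)}U' .
$$

The maps $\xi\mapsto\xi t$ and $\eta\mapsto t^{-1}\eta$ commute with $C$, and
they induce an isomorphism $\theta:E_{D_H}\to E_{D_{H'}}$. Let
$\mu_1:E_{D_H}\to E_{D_1}$ and $\mu_2:E_{D_{H'}}\to E_{D_2}$ be the natural
maps. From $\partial(A\sigma_L)=[L,Am]$ we obtain
\begin{equation}\label{last}
\mu_2\theta(\rho)-\mu_1(\rho)=0\quad\mbox{in}\ \ \bigoplus_iE_{D_i}
\qquad\mbox{for all }\rho\in C\sigma .
\end{equation}

We apply Theorem 4 over the ground field $K(z)$. For every subgroup $J\le\Pi$
the Ore domain $D_J[z]$ is a subring of $K(z)((J))$. So $D_J(z)$ is precisely
the division ring attached to $J$ over $K(z)$. Each element of $V_{D_H}$ has
the form $\xi q^{-1}$ with $\xi\in V$ and $0\ne q\in D_H[z]$, and $V$ embeds in
$V_{D_1}$. Hence $V_{D_H}$ embeds in $V_{D_1}$. In the same way $V_{D_{H'}}$
embeds in $V_{D_2}$, and likewise for $W$.

For an amalgam, the two terms of (\ref{last}) lie in different summands. So
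$C\sigma$ lies in the kernel of $U\ot_{D_H(z)}U'\to E_{D_1}$, and $H$ is
malnormal in $G_1$. For an HNN extension, the map
$\rho\mapsto(-\rho,\theta\rho)$ embeds $C\sigma$ in the kernel of
$$
\big(U\ot_{D_H(z)}U'\big)\oplus\big(Ut\ot_{D_{H'}(z)}t^{-1}U'\big)
\longrightarrow E_{D_1}.
$$
The family $H,H'$ is malnormal in $G_1$, because $H$ is malnormal in $G$ and
$gt^{-1}\notin H$ for $g\in G_1$. In both cases the kernel has finite dimension
over $K(z)$ by Theorem 4. This proves Theorem 2. \done

{\bf Remark 2.} The work closest to Theorem 2 is Schofield's study of
commutative subfields and centralizers in skew field coproducts \cite{Sch},
which includes the case of free groups. Theorem 4 is what lets us pass through
infinite non-commutative edge groups. The identity (\ref{vessel}) is an
algebraic version of the relations used by Liv\v sic for commuting operators
with imaginary parts of finite rank \cite{LKMV}. The first case of the proof,
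in which the centralizer stays inside a vertex ring, has a counterpart for von
Neumann algebras \cite{IPP}.

{\bf Remark 3.} The proof needs the hierarchy. It says nothing about hyperbolic
groups that do not virtually split, such as infinite groups with property (T),
and for them the question remains open. We also do not determine which curves
occur in Theorem 1(b). For free groups they are rational \cite{MM}.

\begin{thebibliography}{99}

\bibitem{BC} J.~L.~Burchnall, T.~W.~Chaundy, Commutative ordinary differential
operators, Proc. London Math. Soc. 21 (1923), 420--440.

\bibitem{Am} S.~A.~Amitsur, Commutative linear differential operators, Pacific
J. Math. 8 (1958), 1--10.

\bibitem{Be} G.~M.~Bergman, Centralizers in free associative algebras, Trans.
Amer. Math. Soc. 137 (1969), 327--344.

\bibitem{Mi} N.~Miasnikov, Centralizers in free group algebras and nonsingular
curves, arXiv:1611.03555.

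\bibitem{MM} A.~G.~Myasnikov, N.~A.~Miasnikov, Centralizers in free group
algebras: the curve is always a line, arXiv:2612.02789.

\bibitem{Sch} A.~H.~Schofield, Representations of Rings over Skew Fields,
London Math. Soc. Lecture Note Ser. 92, Cambridge Univ. Press, 1985.

\bibitem{Re} R.~Resco, A dimension theorem for division rings, Israel J. Math.
35 (1980), 215--221.

\bibitem{BW} N.~Bergeron, D.~T.~Wise, A boundary criterion for cubulation,
Amer. J. Math. 134 (2012), 843--859.

\bibitem{Hu} I.~Hughes, Division rings of fractions for group rings, Comm. Pure
Appl. Math. 23 (1970), 181--188.

\bibitem{Ag} I.~Agol, The virtual Haken conjecture (with an appendix by
I.~Agol, D.~Groves and J.~Manning), Doc. Math. 18 (2013), 1045--1087.

\bibitem{HW} F.~Haglund, D.~T.~Wise, Special cube complexes, Geom. Funct. Anal.
17 (2008), 1551--1620.

\bibitem{DK} G.~Duchamp, D.~Krob, The lower central series of the free
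partially commutative group, Semigroup Forum 45 (1992), 385--394.

\bibitem{HrW} G.~C.~Hruska, D.~T.~Wise, Packing subgroups in relatively
hyperbolic groups, Geom. Topol. 13 (2009), 1945--1988.

\bibitem{FS} S.~P.~Fisher, P.~S\'anchez-Peralta, Division rings for group
algebras of virtually compact special groups and 3-manifold groups, J. Comb.
Algebra 10 (2026), 153--193.

\bibitem{CH} P.-E.~Caprace, F.~Haglund, On geometric flats in the CAT(0)
realization of Coxeter groups and Tits buildings, Canad. J. Math. 61 (2009),
740--761.

\bibitem{EL} A.~Eizenbud, A.~I.~Lichtman, On embedding of group rings of
residually torsion free nilpotent groups into skew fields, Trans. Amer. Math.
Soc. 299 (1987), 373--386.

\bibitem{D1} W.~Dicks, Mayer--Vietoris presentations over colimits of rings,
Proc. London Math. Soc. 34 (1977), 557--576.

\bibitem{Co} P.~M.~Cohn, Skew Fields: Theory of General Division Rings,
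Cambridge Univ. Press, 1995.

\bibitem{D2} W.~Dicks, The HNN construction for rings, J. Algebra 81 (1983),
434--487.

\bibitem{Ja} A.~Jaikin-Zapirain, The universality of Hughes-free division
rings, Selecta Math. 27 (2021), Paper No. 74.

\bibitem{LKMV} M.~S.~Liv\v sic, N.~Kravitsky, A.~S.~Markus, V.~Vinnikov, Theory
of Commuting Nonselfadjoint Operators, Kluwer, 1995.

\bibitem{IPP} A.~Ioana, J.~Peterson, S.~Popa, Amalgamated free products of
weakly rigid factors and calculation of their symmetry groups, Acta Math. 200
(2008), 85--153.

\end{thebibliography}

\end{document}
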